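\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Sdp}{Sdp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\E}{E}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bfseries Preprocessing Helps:\\ Max-2-Sat Has No Optimal Universal Factor Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of a Boolean constraint satisfaction problem consists of a factor graph, which lists the variables of each constraint, and of signs, which say which occurrences are negated. Many optimal inapproximability results are known to survive when the factor graph is fixed and may be preprocessed for an unlimited time. We show that this fails for Max-$2$-Sat. Given $n$ bits that depend only on the factor graph, a polynomial time algorithm beats by a constant the Lewin--Livnat--Zwick ratio $0.94016\ldots$, which is the Unique Games threshold of the problem. Unless $\PP=\NP$, no family of universal factor graphs reaches this threshold.

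We give two further separations. On satisfiable instances of Max-$1$-in-$k$-Sat, preprocessing achieves $0.39$, while $1/e+\eps$ is $\NP$-hard without it. There are also predicates of arbitrarily small density that are approximation resistant on satisfiable instances, but for which preprocessing satisfies an absolute constant fraction of the constraints of every nearly satisfiable instance. In each case we show that an instance on which rounding does poorly is, after negating some variables, close to one instance determined by the factor graph.
\end{abstract}

\section{Introduction}

In the constraint satisfaction problem Max-CSP($P$), a fixed Boolean predicate $P$ is applied to many tuples of literals, and we look for an assignment that satisfies as large a fraction of these constraints as possible. Max-$2$-Sat is the case where $P$ is the disjunction of two bits. An algorithm has approximation ratio $\alpha$ if its (expected) value is always at least $\alpha$ times the optimum.

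The best ratio achievable in polynomial time is now understood very well. H{\aa}stad~\cite{Has01} and Chan~\cite{Cha16} proved that many predicates are \emph{approximation resistant}, meaning that it is $\NP$-hard to improve on the ratio of a random assignment. Raghavendra~\cite{Rag08} proved that semidefinite programming is optimal for every predicate under Khot's Unique Games Conjecture~\cite{Kho02}, and a proof of that conjecture has recently appeared in the preprint~\cite{Ope26}. For Max-$2$-Sat the threshold is
\[
\beta=0.940165\ldots .
\]
The algorithm is due to Lewin, Livnat and Zwick~\cite{LLZ02}, the reduction from Unique Games to Austrin~\cite{Aus07}, and the proof that the two bounds coincide to Brakensiek, Huang and Zwick~\cite{BHZ24}.

Feige and Jozeph~\cite{FJ12} asked which part of an instance carries such hardness. An instance has two parts: its \emph{factor graph}, which records the variables of each constraint, and its \emph{signs}, which record the negations. Suppose that the factor graph is revealed first, and that we may study it for as long as we like. Can we then achieve a better ratio once the signs arrive?

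\begin{definition}
An \emph{algorithm with preprocessing} is a randomized polynomial time algorithm that receives, together with the instance, an advice string of polynomial length. The advice is an arbitrary function of the factor graph and does not depend on the signs.
\end{definition}

To show that preprocessing is useless, one proves hardness on \emph{universal factor graphs}, that is, by a reduction that outputs only one factor graph for each input size. If such a reduction has completeness $c$ and soundness $s$, the problem is called $(c,s)$-UFG-$\NP$-hard. Feige and Jozeph obtained the ratio $77/80+\eps$ for Max-$3$-Sat in this way, and Jozeph~\cite{Joz14} obtained some ratio below $1$ for all APX-hard Boolean Max-CSPs. Austrin, Brown-Cohen and H{\aa}stad~\cite{ABH21} then matched the optimal bounds for Max-$3$-Sat, for Max-$3$-Lin, and for all predicates that support a pairwise independent subgroup. Bhangale and Stankovi\'c~\cite{BS21} did the same for Max-$3$-Lin over non-abelian groups, with both perfect and imperfect completeness.

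These results suggest a general principle: when negations are allowed, knowing the factor graph in advance does not change the approximation threshold. (Without negations, as in Max-Cut, the factor graph is the whole instance and preprocessing solves the problem.) We know of no earlier counterexample to this principle. The main cases left open were the thresholds that come from Unique Games, and with~\cite{Ope26} it is natural to expect a version of Raghavendra's theorem with universal factor graphs.

In this paper we show that the principle is false, already for Max-$2$-Sat.

\begin{theorem}\label{thm:2sat}
There is a constant $\eps_0>0$ such that Max-$2$-Sat has an algorithm with preprocessing of ratio $\beta+\eps_0$. Unless $\PP=\NP$, Max-$2$-Sat is not $(c,s)$-UFG-$\NP$-hard for any $0<s\le(\beta+\eps_0)c$.
\end{theorem}

The proof does not use the hardness of Unique Games, which is needed only to know that the ratio $\beta+\eps_0$ is out of reach without preprocessing. The constant $\eps_0$ comes from a compactness argument and we have not computed it. There is limited room for it, since the gadget of~\cite{TSSW00} applied to the Max-$3$-Lin instances of~\cite{ABH21} gives universal factor graphs for the ratio $21/22+\eps$.

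Our second separation has explicit constants, and the hardness result that it is compared with is classical. A constraint of Max-$1$-in-$k$-Sat asks that exactly one of $k$ literals be true. Guruswami and Trevisan~\cite{GT05} showed that on satisfiable instances one can achieve the value $1/e=0.3678\ldots$, and that achieving $1/e+\eps$ is $\NP$-hard for a suitably large $k$.

\begin{theorem}\label{thm:1ink}
For every $k$ there is an algorithm with preprocessing that achieves expected value at least $0.39$ on satisfiable instances of Max-$1$-in-$k$-Sat. Unless $\PP=\NP$, this problem is not $(1,0.39)$-UFG-$\NP$-hard.
\end{theorem}

Most of the optimal bounds in~\cite{ABH21,BS21} are statements of approximation resistance, so one may still hope that resistance always carries over to universal factor graphs. It does not, and the loss can be an arbitrarily large factor. The \emph{density} of a predicate is the fraction of its inputs that it accepts.

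\begin{theorem}\label{thm:resistant}
There is an absolute constant $c_0>0$ such that for every $j\ge1$ there is a Boolean predicate $P_j$ of density $\delta_j=2\cdot4^{-j}$ with the following properties.
\begin{enumerate}
\item For every $\eps>0$, it is $\NP$-hard to distinguish satisfiable instances of Max-CSP($P_j$) from instances with optimum at most $\delta_j+\eps$.
\item An algorithm with preprocessing achieves expected value at least $c_0$ on all instances with optimum at least $1-c_0/j^2$. Unless $\PP=\NP$, Max-CSP($P_j$) is not $(1-c_0/j^2,\,c_0)$-UFG-$\NP$-hard.
\end{enumerate}
\end{theorem}

The three algorithms use very little of the power of preprocessing.
\begin{enumerate}
\item The advice has $n$ bits, where $n$ is the number of variables. It is an optimal assignment to a single \emph{reference instance} built from the factor graph.
\item To decide the gap problems, one bit of advice is enough, and the algorithms are deterministic. This is why the assumption is $\PP\neq\NP$ rather than $\NP\not\subseteq\PP/\mathrm{poly}$.
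\end{enumerate}

Thus, close to the threshold, these problems behave in the opposite way to Max-$3$-Lin: all of their hardness lies in the factor graph. Our method does not decide whether preprocessing beats the Goemans--Williamson ratio~\cite{GW95} for Max-$2$-Lin, and we leave this open.

\subsection{Techniques}

Negating all occurrences of a variable changes the signs of an instance, but changes neither its factor graph nor its optimum. Following the theory of signed graphs~\cite{Zas82}, we call this \emph{switching}. A factor graph typically carries exponentially many sign patterns that are far from each other even after switching, so the advice cannot store a solution for each. We show that it only has to deal with one of them.

Consider Max-$2$-Sat. The semidefinite relaxation gives each variable a bias, and we switch so that all biases are nonnegative. By~\cite{BHZ24}, the rounding of~\cite{LLZ02} is tight on a clause only if both of its literals have bias about $0.162$, or both have bias about $-0.162$. Hence, unless this rounding already beats $\beta$, almost every clause has the form $x_u\vee x_v$ or $\bar x_u\vee\bar x_v$. These two clauses have the same quadratic term. So the quadratic part of the objective is essentially determined by the factor graph. The same division into tight and non-tight clauses is used in~\cite{GHL26} for instances of bounded degree.

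The choice between the two forms remains, and it can be made separately for each clause. It affects only the linear part of the objective. We now move the rounding threshold of each variable slightly up or down. This gains a constant unless, for almost every variable, about $68\%$ of its occurrences are positive. That is the imbalance of Austrin's hard instances~\cite{Aus07}, and our argument says that every hard instance must have it. In the remaining case the linear part is determined by the factor graph as well, and one stored assignment is nearly optimal.

Theorem~\ref{thm:1ink} follows the same plan with a linear program. For Theorem~\ref{thm:resistant} we encode a $4$-to-$1$ game without negations, using a predicate that accepts only strings with two true bits. For such a predicate, a negation that survives switching makes the constraint easy to round. A predicate of this kind is not approximation resistant. We therefore add two blocks of selector bits that choose between the predicate and its complement, and prove resistance by a convexity argument.

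\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions, two lemmas on switching, and the earlier results that we use. Theorems~\ref{thm:2sat}, \ref{thm:1ink} and~\ref{thm:resistant} are proved in Sections~\ref{sec:2sat}, \ref{sec:1ink} and~\ref{sec:resistant}, which can be read independently. The appendix gives a short proof of the known hardness of Max-$1$-in-$k$-Sat.

\section{Preliminaries}\label{sec:prelim}

\subsection{Max-CSPs and Universal Factor Graphs}

We write $+1$ for true and $-1$ for false.

\begin{definition}
Let $P\colon\{\pm1\}^k\to\{0,1\}$. A \emph{factor graph} $\cF$ on $n$ variables is a list of scopes $e=(u_1,\dots,u_k)$, each an ordered tuple of distinct elements of $[n]$, with positive rational weights $w_e$ that sum to $1$. An \emph{instance} $I$ of Max-CSP($P$) on $\cF$ gives each scope a vector of signs $s_e\in\{\pm1\}^k$. For $x\in\{\pm1\}^n$ we put
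\[
\Val_x(I)=\sum_{e=(u_1,\dots,u_k)}w_e\,P(s_{e,1}x_{u_1},\dots,s_{e,k}x_{u_k}),\qquad \Opt(I)=\max_x\Val_x(I).
\]
The instance on $\cF$ in which all signs are $+1$ is denoted by $\cF^+$.
\end{definition}

A scope may occur several times in the list, with different signs. The weights play the role of multiplicities and belong to the factor graph. Uniform weights give the setting of~\cite{ABH21,BS21}, from which we take the next definition.

\begin{definition}
Let $s<c\le 1$. Max-CSP($P$) is \emph{$(c,s)$-UFG-$\NP$-hard} if there are factor graphs $\cF_1,\cF_2,\dots$ and a polynomial time reduction that maps each $3$-Sat formula on $N$ variables to an instance $I$ on $\cF_N$, such that:
\begin{itemize}
\item \emph{Completeness:} a satisfiable formula gives $\Opt(I)\ge c$.
\item \emph{Soundness:} an unsatisfiable formula gives $\Opt(I)\le s$.
\end{itemize}
\end{definition}

Here the clauses of a $3$-Sat formula have at most three literals.

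\subsection{Switching and Reference Instances}

For $y\in\{\pm1\}^n$, the \emph{switched} instance $I^y$ is obtained from $I$ by multiplying the sign of every occurrence of $x_u$ by $y_u$. Thus $\Val_x(I^y)=\Val_{xy}(I)$, where $xy$ is the coordinate-wise product. For two instances on the same variables, let
\[
\dist(I,J)=\max_x|\Val_x(I)-\Val_x(J)|.
\]
If $I$ and $J$ have the same factor graph, $\dist(I,J)$ is at most the weight of the scopes on which their constraints differ as functions.

\begin{lemma}\label{lem:switch}
Suppose that $\dist(I^y,J)\le\eta$, and let $x^\circ$ be an optimal assignment to $J$. Then $|\Opt(I)-\Opt(J)|\le\eta$ and $\Val_{x^\circ y}(I)\ge\Opt(I)-2\eta$.
\end{lemma}
\begin{proof}
The first claim holds since $\Opt(I^y)=\Opt(I)$. For the second, $\Val_{x^\circ y}(I)=\Val_{x^\circ}(I^y)\ge\Opt(J)-\eta\ge\Opt(I)-2\eta$.
\end{proof}

The next lemma rules out universal factor graphs. Its last step is the argument of Karp and Lipton~\cite{KL80} for removing short advice.

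\begin{lemma}\label{lem:onebit}
Let $s<c$, and let an instance $J_\cF$ be assigned to every factor graph $\cF$. Suppose that a deterministic polynomial time procedure, given any instance $I$ of Max-CSP($P$) on any $\cF$, outputs a true statement from the following list:
\[
\text{\rm(a)}\ \ \Opt(I)<c,\qquad \text{\rm(b)}\ \ \Opt(I)>s,\qquad \text{\rm(c)}\ \ |\Opt(I)-\Opt(J_\cF)|<\frac{c-s}2 .
\]
Then Max-CSP($P$) is not $(c,s)$-UFG-$\NP$-hard unless $\PP=\NP$.
\end{lemma}
\begin{proof}
Let $a(\cF)$ be the bit that says whether $\Opt(J_\cF)\ge(c+s)/2$. Suppose we are promised that $\Opt(I)\ge c$ or $\Opt(I)\le s$. Statement (a) or (b) tells us which case holds. Under statement (c), the bit $a(\cF)$ does.

Now assume that the problem is $(c,s)$-UFG-$\NP$-hard. The two possible values of $a(\cF_N)$ give two polynomial time algorithms, one of which decides satisfiability of all formulas on $N$ variables. With each of them, try to construct a satisfying assignment of the input formula one variable at a time, by adding unit clauses. This keeps the number of variables equal to $N$. Accept if one of the two resulting assignments satisfies the formula. This decides $3$-Sat in polynomial time.
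\end{proof}

\subsection{The Semidefinite Relaxation and Threshold Rounding}\label{sec:sdp}

We use the basic relaxation~\cite{Rag08}. A \emph{solution} consists of unit vectors $\bv_0,\bv_1,\dots,\bv_n$ and, for each scope $e$, a distribution $\mu_e$ on assignments to its variables, such that
\[
\E_{\mu_e}[x_u]=\langle\bv_0,\bv_u\rangle,\qquad \E_{\mu_e}[x_ux_v]=\langle\bv_u,\bv_v\rangle\qquad\text{for all }u,v\in e.
\]
Its value is $\Sdp=\sum_ew_e\Pr_{\mu_e}[\text{constraint $e$ is satisfied}]$. For any fixed $\eps>0$, a solution with $\Sdp\ge\Opt(I)-\eps$ can be found in deterministic polynomial time, with rational inner products and probabilities. The \emph{bias} of $x_u$ is $b_u=\langle\bv_0,\bv_u\rangle$. The literal $-x_u$ has the vector $-\bv_u$. When we switch an instance we switch the solution with it. We ignore the exponentially small errors that come from sampling Gaussians with finite precision, since our guarantees hold with constant slack.

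Write $\bv_u=b_u\bv_0+\sqrt{1-b_u^2}\,\bv_u^\perp$, where $\bv_u^\perp$ is a unit vector orthogonal to $\bv_0$, chosen arbitrarily if $|b_u|=1$. Put $\rho_{uv}=\langle\bv_u^\perp,\bv_v^\perp\rangle$. Let $\Phi$ be the standard normal distribution function, and let $t(m)=\Phi^{-1}(\frac{1+m}2)$ for $m\in(-1,1)$.

\begin{definition}
\emph{Threshold rounding with means} $m_1,\dots,m_n\in(-1,1)$ samples a standard Gaussian vector $\bg$ and sets $X_u=+1$ if $\langle\bg,\bv_u^\perp\rangle\le t(m_u)$, and $X_u=-1$ otherwise.
\end{definition}

Then $\E[X_u]=m_u$ and $\E[X_uX_v]=Q(m_u,m_v,\rho_{uv})$, where
\begin{equation}\label{eq:Q}
Q(m_1,m_2,\rho)=4\Pr[g_1\le t(m_1),\ g_2\le t(m_2)]-1-m_1-m_2
\end{equation}
and $g_1,g_2$ are standard normal variables with correlation $\rho$. The function $Q$ is continuous on $(-1,1)^2\times[-1,1]$, and $Q(s_1m_1,s_2m_2,s_1s_2\rho)=s_1s_2\,Q(m_1,m_2,\rho)$ for $s_1,s_2\in\{\pm1\}$.

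\begin{definition}
A \emph{configuration} is a triple $(b_1,b_2,\rho)\in[-1,1]^3$ for which the number $b_{12}=b_1b_2+\rho\sqrt{(1-b_1^2)(1-b_2^2)}$ satisfies the triangle inequalities $-1+|b_1+b_2|\le b_{12}\le1-|b_1-b_2|$. It is \emph{critical} if
\[
b_1b_2>0,\qquad |b_1|,|b_2|\in(0.160,\,0.165),\qquad \rho\in(-0.725,\,-0.715).
\]
\end{definition}

A clause with the literals $s_1x_u$ and $s_2x_v$ has the configuration $(s_1b_u,s_2b_v,s_1s_2\rho_{uv})$. The triangle inequalities hold because $\mu_e$ exists. The disjunction of two bits $\ell_1,\ell_2$ equals $(3+\ell_1+\ell_2-\ell_1\ell_2)/4$. So a clause with configuration $(b_1,b_2,\rho)$ has value $(3+b_1+b_2-b_{12})/4$ in the relaxation.

The algorithm of~\cite{LLZ02}, with the parameters of~\cite{Aus07}, is threshold rounding with means $m_u=\beta b_u$. The probability that it satisfies a clause, minus $\beta$ times the value of that clause in the relaxation, is
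\begin{equation}\label{eq:D}
D(b_1,b_2,\rho)=\tfrac14\bigl(3(1-\beta)+\beta b_{12}-Q(\beta b_1,\beta b_2,\rho)\bigr).
\end{equation}

\begin{theorem}[Brakensiek, Huang and Zwick~\cite{BHZ24}]\label{thm:bhz}
Every configuration with $|b_1|,|b_2|<1$ satisfies $D(b_1,b_2,\rho)\ge0$. Equality is possible only if the configuration is critical.
\end{theorem}

The function $D$ is called $f_{\beta^*}$ in~\cite{BHZ24}, and the inequality is Theorem~3.2 there. The second sentence is a weak form of what is shown in the proof of that theorem, which uses interval arithmetic. It locates the minimizers at $b_1=b_2=\pm b^*$ and $b_{12}=-1+2b^*$, where $b^*\approx0.162478$. At these points $\rho=-(1-b^*)/(1+b^*)\approx-0.72046$. That paper writes $-1$ for true, which makes no difference since $D(-b_1,-b_2,\rho)=D(b_1,b_2,\rho)$.

\begin{lemma}\label{lem:gamma}
We have $D\ge0$ on all configurations, and there is $\gamma>0$ such that $D\ge\gamma$ on all configurations that are not critical.
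\end{lemma}
\begin{proof}
Suppose that $|b_1|=1$, so that $b_{12}=b_1b_2$. The first rounded bit differs from $b_1$ with probability $(1-\beta)/2$, and the second has mean $\beta b_2$. Hence $Q(\beta b_1,\beta b_2,\rho)\le\beta b_1b_2+(1-\beta)$, which gives $D\ge(1-\beta)/2>0$. The case $|b_2|=1$ is the same. Together with Theorem~\ref{thm:bhz}, this shows that $D\ge0$ everywhere and that $D>0$ on the configurations that are not critical. These form a compact set, and $D$ is continuous.
\end{proof}

\subsection{4-to-1 Games}

A \emph{$4$-to-$1$ game} with parameter $L$ is a bipartite multigraph $(W,V,E)$ with a map $\pi_e\colon[4L]\to[L]$ for each edge, under which every $\ell\in[L]$ has exactly four preimages. A labeling $\sigma$ gives labels in $[4L]$ to $W$ and labels in $[L]$ to $V$. It satisfies $e=(w,v)$ if $\pi_e(\sigma(w))=\sigma(v)$. The value of the game is the largest fraction of edges satisfied by a labeling.

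\begin{theorem}[Fei, Minzer and Wang~\cite{FMW26}]\label{thm:fmw}
For every $\delta>0$ there is $L$ such that it is $\NP$-hard to distinguish $4$-to-$1$ games with parameter $L$ and value $1$ from those with value at most $\delta$.
\end{theorem}

In~\cite{FMW26} the alphabet size is only said to be bounded. To make it fixed, multiply both alphabets by a set of suitable size, on which the maps act as the identity. This does not change the value.

\section{Approximating Max-2-Sat with Preprocessing}\label{sec:2sat}

In this section we prove Theorem~\ref{thm:2sat}. The argument never uses that the two variables of a clause are distinct, so it also covers unit clauses. A random assignment shows that $\Opt(I)\ge1/2$ for every instance. We fix
\[
\kappa=0.37,\qquad \eta=0.001,\qquad \eps_0=\tfrac13\min\{\gamma/1000,\ 10^{-6}\},
\]
where $\gamma$ is the constant from Lemma~\ref{lem:gamma}.

Let $I$ be an instance on $\cF$. For a variable $x_u$, let $d_u$ be the total weight of its occurrences, and let $h_u$ be the weight of its positive occurrences minus the weight of its negative occurrences. For a scope $e$, let $\sigma_e=s_{e,1}s_{e,2}$. Then
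\begin{equation}\label{eq:objective}
4\Val_x(I)=3+\sum_uh_ux_u-\sum_{e=(u,v)}w_e\sigma_e\,x_ux_v .
\end{equation}

The \emph{reference instance} $J_\cF$ contains, for each scope $e=(u,v)$, the clause $x_u\vee x_v$ with weight $\frac{1+\kappa}2w_e$ and the clause $\bar x_u\vee\bar x_v$ with weight $\frac{1-\kappa}2w_e$. Its objective is
\begin{equation}\label{eq:reference}
4\Val_x(J_\cF)=3+\sum_u\kappa d_ux_u-\sum_{e=(u,v)}w_e\,x_ux_v .
\end{equation}
The advice is an optimal assignment $x^\circ$ to $J_\cF$. Given $I$ and $x^\circ$, the algorithm works as follows.
\begin{itemize}
\item Find a solution of the relaxation with $\Sdp\ge\Opt(I)-\eps_0$.
\item Switch the instance and the solution so that $b_u\ge0$ for all $u$. From now on $I$, $h_u$ and $\sigma_e$ refer to the switched instance.
\item Obtain $X$ by threshold rounding with means $m_u=\beta b_u$.
\item Obtain $X'$ by threshold rounding with means $m'_u=\beta b_u+\eta\xi_u$, where $\xi_u=\sgn(h_u-\kappa d_u)$.
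\item Take the best of $X$, $X'$ and $x^\circ$ for $I$, and undo the switching.
\end{itemize}

Call a clause critical if its configuration is critical. The analysis depends on two quantities:
\[
\omega=\sum_{e\text{ not critical}}w_e,\qquad \Delta=\sum_u|h_u-\kappa d_u| .
\]

\begin{theorem}\label{thm:trichotomy}
For every instance, the following hold.
\begin{enumerate}
\item If $\omega>0.001$, then $\E[\Val_X(I)]\ge\beta\Sdp+3\eps_0$.
\item If $\omega\le0.001$ and $\Delta>0.05$, then $\E[\Val_{X'}(I)]\ge\beta\Sdp+3\eps_0$.
\item If $\omega\le0.001$ and $\Delta\le0.05$, then $\dist(I,J_\cF)\le0.013$.
\end{enumerate}
\end{theorem}

We first record what the switching achieves.

\begin{lemma}\label{lem:signs}
If the clause on $e=(u,v)$ is critical, then $\sigma_e=1$, $\rho_{uv}\in(-0.725,-0.715)$, and all of $m_u,m_v,m'_u,m'_v$ lie in $[0.149,0.157]$.
\end{lemma}
\begin{proof}
We have $\sigma_eb_ub_v>0$ and $b_u,b_v\ge0$, so $\sigma_e=1$. The last entry of the configuration is therefore $\rho_{uv}$. Since $b_u,b_v\in(0.160,0.165)$, we have $m_u,m_v\in(0.150,0.156)$. The means $m'_u,m'_v$ differ from these by at most $0.001$.
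\end{proof}

On this range $Q$ is almost linear in the two means, with slope $\kappa$.

\begin{lemma}\label{lem:slope}
If $m_1,m_2\in[0.149,0.157]$ and $\rho\in(-0.725,-0.715)$, then both $\partial Q/\partial m_1$ and $\partial Q/\partial m_2$ are within $0.02$ of $\kappa$.
\end{lemma}
\begin{proof}
Write $t_i=t(m_i)$. Given $g_1=t_1$, the variable $g_2$ is normal with mean $\rho t_1$ and variance $1-\rho^2$. Differentiating~\eqref{eq:Q} and using $\Phi(t_1)=(1+m_1)/2$, we get
\[
\frac{\partial Q}{\partial m_1}=2\Phi(z)-1,\qquad\text{where } z=\frac{t_2+|\rho|\,t_1}{\sqrt{1-\rho^2}} .
\]
Since $2\Phi(0.187)-1=0.1483\ldots$ and $2\Phi(0.199)-1=0.1577\ldots$, we have $t_1,t_2\in(0.187,0.199)$. Also
\[
\frac{1+|\rho|}{\sqrt{1-\rho^2}}=\sqrt{\frac{1+|\rho|}{1-|\rho|}}\in(2.45,\,2.51).
\]
Hence $0.458<z<0.5$. The derivative thus lies between $2\Phi(0.458)-1=0.353\ldots$ and $2\Phi(0.5)-1=0.382\ldots$. The other derivative is symmetric.
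\end{proof}

The next lemma shows that the second rounding gains from any deviation of $h$ from $\kappa d$.

\begin{lemma}\label{lem:shift}
$\E[\Val_{X'}(I)]-\E[\Val_X(I)]\ge\frac\eta4\,(\Delta-0.04-3\omega)$.
\end{lemma}
\begin{proof}
For $e=(u,v)$ let $q_e=Q(m'_u,m'_v,\rho_{uv})-Q(m_u,m_v,\rho_{uv})$. By~\eqref{eq:objective},
\begin{equation}\label{eq:gain}
4\bigl(\E[\Val_{X'}(I)]-\E[\Val_X(I)]\bigr)=\eta\sum_uh_u\xi_u-\sum_ew_e\sigma_eq_e .
\end{equation}
If $e$ is critical, then Lemmas~\ref{lem:signs} and~\ref{lem:slope} and the mean value theorem give
\[
\sigma_eq_e=q_e\le\kappa\eta(\xi_u+\xi_v)+0.04\,\eta .
\]
For the other clauses, run both roundings with the same $\bg$. Then $\Pr[X_u\ne X'_u]\le\eta/2$ for each $u$, so $|q_e|\le2\eta$. As $2\kappa<1$, this gives
\[
\sigma_eq_e\le\kappa\eta(\xi_u+\xi_v)+3\eta .
\]
Now $\sum_{e=(u,v)}w_e(\xi_u+\xi_v)=\sum_ud_u\xi_u$. So the right-hand side of~\eqref{eq:gain} is at least
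\[
\eta\sum_u(h_u-\kappa d_u)\xi_u-0.04\,\eta-3\eta\omega=\eta\,(\Delta-0.04-3\omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
Summing~\eqref{eq:D} over the clauses and using Lemma~\ref{lem:gamma}, we obtain
\[
\E[\Val_X(I)]\ge\beta\Sdp+\gamma\omega .
\]
This proves the first item. In the second case, Lemma~\ref{lem:shift} shows that $X'$ gains at least $0.001\cdot0.007/4>10^{-6}$ over $X$, and $\E[\Val_X(I)]\ge\beta\Sdp$ still holds.

In the third case, subtract~\eqref{eq:reference} from~\eqref{eq:objective}. By Lemma~\ref{lem:signs}, the clauses with $\sigma_e=-1$ have weight at most $\omega$. So for every $x$,
\[
4\,|\Val_x(I)-\Val_x(J_\cF)|\le\sum_u|h_u-\kappa d_u|+\sum_ew_e(1-\sigma_e)\le\Delta+2\omega\le0.052 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2sat}]
In the first two cases of Theorem~\ref{thm:trichotomy}, the expected value of the output is at least
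\[
\beta(\Opt(I)-\eps_0)+3\eps_0\ge(\beta+2\eps_0)\Opt(I).
\]
In the third case, Lemma~\ref{lem:switch} and $\Opt(I)\ge1/2$ give
\[
\Val_{x^\circ}(I)\ge\Opt(I)-0.026\ge0.948\,\Opt(I)>(\beta+2\eps_0)\Opt(I).
\]
This proves the claim about the algorithm.

Now let $0<s\le(\beta+\eps_0)c$. We describe the procedure required by Lemma~\ref{lem:onebit}. If $c\le1/2$, then statement (b) is always true, so assume that $c>1/2$. Compute $\Sdp$, $\omega$ and $\Delta$, which needs neither randomness nor advice. If $\Sdp<c-\eps_0$, output (a). Otherwise, in the first two cases of Theorem~\ref{thm:trichotomy} we have $\Opt(I)\ge\beta c+2\eps_0>s$, and we output (b). In the third case we output (c), which is true because $(c-s)/2\ge0.059\,c/2>0.013$.
\end{proof}

\section{Approximating Satisfiable Max-1-in-$k$-Sat with Preprocessing}\label{sec:1ink}

In this section we prove Theorem~\ref{thm:1ink}. The bound to be beaten is the following.

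\begin{theorem}[Guruswami and Trevisan~\cite{GT05}]\label{thm:gt}
For every $\eps>0$ there is $k$ such that it is $\NP$-hard to distinguish satisfiable instances of Max-$1$-in-$k$-Sat from instances with optimum at most $1/e+\eps$.
\end{theorem}

The reference instance is $\cF^+$, and the advice is an optimal assignment $x^\circ$ to it. The algorithm combines the advice with the linear programming algorithm of~\cite{GT05}.
\begin{itemize}
\item Find $p\in[0,1]^n$ such that, if $x_u$ is given the value $p_u$ and $\bar x_u$ the value $1-p_u$, then the literals of every constraint sum to $1$. Such a $p$ exists if $I$ is satisfiable.
\item Switch the instance and $p$ so that $p_u\le1/2$ for all $u$.
\item Obtain $X$ by making each $x_u$ true independently with probability $p_u$.
\item Take the better of $X$ and $x^\circ$, and undo the switching.
\end{itemize}
After switching, every negated literal has value at least $1/2$. The next lemma shows that constraints with such a literal are rounded better than $1/e$.

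\begin{lemma}\label{lem:bernoulli}
Let $N$ be a sum of independent Bernoulli variables whose parameters sum to $1$. Then $\Pr[N=1]\ge1/e$. If some parameter is at least $1/2$, then $\Pr[N=1]\ge0.45$.
\end{lemma}
\begin{proof}
Let $M$ be a sum of independent Bernoulli variables whose parameters are at most $1/2$ and sum to $\lambda$. Replace one of them, with parameter $p$, by two independent variables with parameter $p/2$. Let $A$ and $B$ be the probabilities that the remaining variables sum to $0$ and to $1$. The replacement changes $\Pr[M=1]$ by $\frac{p^2}4(B-2A)$, and it changes $\Pr[M\le1]$ by $\frac{p^2}4(B-A)$. Moreover $B/A=\sum_ip_i/(1-p_i)\le2\lambda$, where the sum is over the remaining parameters. If we keep splitting all variables, $M$ converges to a Poisson variable with mean $\lambda$. Therefore
\[
\Pr[M=1]\ge e^{-1}\ \text{ if }\lambda=1,\qquad \Pr[M\le1]\ge(1+\lambda)e^{-\lambda}\ge0.9\ \text{ if }\lambda\le\tfrac12 .
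\]
The first bound settles the case where all parameters of $N$ are below $1/2$. Otherwise one parameter equals $1-\lambda$ with $\lambda\le1/2$. Let $M$ be the sum of the other variables. Since $\Pr[M=0]\ge1-\lambda\ge1/2$,
\[
\Pr[N=1]=(1-2\lambda)\Pr[M=0]+\lambda\Pr[M\le1]\ge\frac{1-2\lambda}2+0.9\lambda\ge0.45 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1ink}]
Suppose that $p$ exists. Let $q$ be the weight of the constraints of the switched instance $I$ that contain a negated literal. If $q>0.304$, then Lemma~\ref{lem:bernoulli} gives
\[
\E[\Val_X(I)]\ge(1-q)/e+0.45\,q>0.392 .
\]
If $q\le0.304$, then $\dist(I,\cF^+)\le0.304$. When $I$ is satisfiable, Lemma~\ref{lem:switch} then gives $\Val_{x^\circ}(I)\ge0.392$.

For the second claim, apply Lemma~\ref{lem:onebit} with $c=1$ and $s=0.39$, so that $(c-s)/2=0.305$. Output (a) if $p$ does not exist, (b) if $q>0.304$, and (c) otherwise.
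\end{proof}

\section{Approximation Resistance without Universal Factor Graphs}\label{sec:resistant}

In this section we prove Theorem~\ref{thm:resistant}. Fix $j$, put $\delta=\delta_j=2\cdot4^{-j}$, and let $L$ be given by Theorem~\ref{thm:fmw} for this $\delta$.

Consider $L$ disjoint stars, each with one center and four leaves. Let $S$ be the predicate on $5L$ bits, indexed by the vertices of these stars, that accepts $x$ when the set of true bits is an edge. So an accepted string has exactly two true bits, and each bit is true in at most four accepted strings.

\begin{definition}
The predicate $P=P_j$ takes two blocks $z,z'\in\{\pm1\}^j$ and a string $x\in\{\pm1\}^{5L}$. It accepts when
\[
z_1=\dots=z_j,\qquad z'_1=\dots=z'_j,\qquad\text{and}\qquad \bigl(z_1=z'_1\iff S(x)=1\bigr).
\]
\end{definition}

For each $x$, exactly two pairs $(z,z')$ are accepted, so $P$ has density $\delta$. Note also that $P(-z,-z',x)=P(z,z',x)$.

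\subsection{Hardness without Preprocessing}

We reduce from a $4$-to-$1$ game $(W,V,E)$ with parameter $L$. The variables are $x_{w,a}$ for $w\in W$ and $a\in[4L]$, $x_{v,\ell}$ for $v\in V$ and $\ell\in[L]$, and a pool of $M$ further variables. Here $M=\lceil2j^2/\eps\rceil$ and $0<\eps<1$. A constraint of the instance $I$ is sampled as follows.
\begin{itemize}
\item Choose an edge $e=(w,v)$ uniformly at random.
\item Form the string $x^e$ by placing $x_{v,\ell}$ at the center of the $\ell$-th star, and the four variables $x_{w,a}$ with $\pi_e(a)=\ell$ at its leaves.
\item Fill $z$ and $z'$ with a uniformly random sequence of $2j$ distinct variables from the pool.
\item Output the constraint $P(z,z',x^e)$, without negations.
\end{itemize}
The first part of Theorem~\ref{thm:resistant} follows from the next lemma and Theorem~\ref{thm:fmw}.

\begin{lemma}
The instance $I$ has the following properties.
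\begin{itemize}
\item \emph{Completeness:} if the game has value $1$, then $\Opt(I)=1$.
\item \emph{Soundness:} if the game has value at most $\delta$, then $\Opt(I)\le\delta+\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
For completeness, take a labeling $\sigma$ that satisfies all edges. Make the pool and the variables $x_{u,\sigma(u)}$ true, and make all other variables false.

For soundness, fix an assignment and let $r$ be the fraction of edges with $S(x^e)=1$. Give each vertex that has exactly one true variable the corresponding label. This satisfies every edge with $S(x^e)=1$, so $r\le\delta$.

Let $m$ be the average value in the pool, and put $\theta=m^2\in[0,1]$. Sampling from the pool with replacement changes the value by at most $\binom{2j}2/M\le\eps$. With replacement, the blocks $z,z'$ are constant and opposite with probability $\delta(1-\theta)^j$. They are constant and equal with probability
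\[
\frac{(1+m)^{2j}+(1-m)^{2j}}{4^j}=\delta\sum_{i=0}^j\binom{2j}{2i}\theta^i .
\]
So the value with replacement is
\[
\psi(\theta)=(1-r)\,\delta(1-\theta)^j+r\,\delta\sum_{i=0}^j\binom{2j}{2i}\theta^i .
\]
This function is convex on $[0,1]$, with $\psi(0)=\delta$ and $\psi(1)=r\le\delta$. Hence $\psi(\theta)\le\delta$.
\end{proof}

\subsection{The Algorithm with Preprocessing}

We now consider an arbitrary instance $I$ of Max-CSP($P$), with arbitrary scopes and signs. Within a constraint, $z$, $z'$ and $x$ denote the values of its \emph{literals}. We make no attempt to optimize constants, and set
\[
c_1=\frac{1-\Phi(30)}2,\qquad c_0=\frac{c_1^2}{2\cdot10^8},\qquad \eps=\frac{c_0}{j^2},\qquad \eps'=200\,\eps=\Bigl(\frac{c_1}{1000\,j}\Bigr)^2 .
\]

We use two kinds of rounding. \emph{Hyperplane rounding}~\cite{GW95} sets $x_u=\sgn\langle\bg,\bv_u\rangle$ for a standard Gaussian vector $\bg$. The second kind first fixes the strongly biased variables, in the spirit of Zwick's algorithm for almost satisfiable $2$-Sat~\cite{Zwi98}. For $0<\theta_0\le1/4$, the rounding $R(\theta_0)$ chooses $\theta$ uniformly from $[\theta_0,2\theta_0]$. It \emph{freezes} each variable with $(1-|b_u|)/2<\theta$ to the value $\sgn(b_u)$, and sets the other variables by hyperplane rounding. Both rules commute with negation, so we may apply them directly to literals. A literal of the constraint $e$ is frozen exactly when one of its two values has probability less than $\theta$ under $\mu_e$, and it then takes the other value.

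\begin{lemma}\label{lem:separate}
Suppose that two literals of a constraint $e$ differ with probability $\tau$ under $\mu_e$. Hyperplane rounding gives them different values with probability between $\sqrt\tau/2$ and $\sqrt\tau$. The rounding $R(\theta_0)$ does so with probability at most $\sqrt\tau+\tau/\theta_0$.
\end{lemma}
\begin{proof}
The two vectors have inner product $1-2\tau$, so a random hyperplane separates them with probability $\frac1\pi\arccos(1-2\tau)=\frac2\pi\arcsin\sqrt\tau$. This gives the first claim.

Let $p,p'$ be the probabilities that the two literals are true under $\mu_e$, so that $|p-p'|\le\tau$. The probability that $\theta$ or $1-\theta$ lies between $p$ and $p'$ is at most $\tau/\theta_0$. Outside this event, either both literals are frozen to the same value or neither is frozen.
\end{proof}

The reference instance is again $\cF^+$, and the advice is an optimal assignment $x^\circ$ to it. The algorithm is the following.
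\begin{itemize}
\item Find a solution of the relaxation with $\Sdp\ge\Opt(I)-\eps$.
\item Obtain $X$ by hyperplane rounding, $X'$ by $R(1/100)$, and $Y$ by $R(1/4)$.
\item Output the best of $X$, $X'$ and $-Yx^\circ$.
\end{itemize}

Call a constraint \emph{good} if $\mu_e$ violates it with probability at most $\eps'$. In a good constraint, two literals of the same block differ with probability at most $\eps'$ under $\mu_e$. By Lemma~\ref{lem:separate}, under each of the three roundings,
\begin{equation}\label{eq:blocks}
\Pr[z\text{ or }z'\text{ is not constant}]\le2j\,(\sqrt{\eps'}+100\,\eps')\le202\,j\sqrt{\eps'}\le c_1/2 .
\end{equation}
We divide the good constraints into three classes. A good constraint is
\begin{itemize}
\item \emph{split} if $\Pr_{\mu_e}[z_1\ne z'_1]\ge1/900$;
\item \emph{heavy} if it is not split and some literal of $x$ is true with probability at least $1/4$ under $\mu_e$;
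\item \emph{light} otherwise.
\end{itemize}
Each of the three candidate assignments handles one class.

\begin{lemma}\label{lem:split}
The assignment $X$ satisfies each split constraint with probability at least $c_1/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:separate} and~\eqref{eq:blocks}, the blocks are constant and opposite with probability at least $1/60-c_1/2\ge c_1$. On this event the constraint is satisfied if $S(x)=0$. Replacing $\bg$ by $-\bg$ preserves the event and negates $x$. Since $5L>4$, the predicate $S$ cannot accept both $x$ and $-x$. So the constraint is satisfied on at least half of the event.
\end{proof}

\begin{lemma}\label{lem:heavy}
The assignment $X'$ satisfies each heavy constraint with probability at least $c_1/2$.
\end{lemma}
\begin{proof}
View $\mu_e$ as a distribution on strings $(z,z',x)$. Let $A$ be the set of accepted strings with $z_1=z'_1$. Then $\mu_e(A)\ge1-1/900-\eps'\ge0.998$, and $S(x)=1$ on $A$. Some literal of $x$ is true with probability at least $1/4$, and it is true in at most $8$ strings of $A$. Hence some $\alpha\in A$ has $\mu_e(\alpha)\ge0.248/8>0.03$. We bound from below the probability that the rounding produces $\alpha$.

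Since $\theta\le0.02<\mu_e(\alpha)$, every frozen literal agrees with $\alpha$. Let $T$ consist of $z_1$, $z'_1$, and the literals of $x$ that are true with probability at least $0.01$. The remaining literals of $x$ are always frozen. Each literal of $x$ in $T$ is true on a part of $A$ of measure at least $0.008$, and each string of $A$ has two true bits in $x$. So $|T|\le2+2/0.008=252$.

For $i\in T$, let $G_i$ be the inner product of $\bg$ with the vector of the literal $i$. The covariance of $G_i$ and $G_{i'}$ is $\sum_a\mu_e(a)a_ia_{i'}$. So $(G_i)_{i\in T}$ has the same distribution as
\[
\Bigl(\sqrt{\mu_e(\alpha)}\,g_\alpha\,\alpha_i+N_i\Bigr)_{i\in T},\qquad N_i=\sum_{a\ne\alpha}\sqrt{\mu_e(a)}\,g_a\,a_i,
\]
where the $g_a$ are independent standard normal variables. Each $N_i$ is a centered normal variable of variance at most $1$. Thus $\max_i|N_i|\le5$ with probability at least $1-252\cdot2e^{-25/2}>1/2$. Independently of this, $g_\alpha\ge30$ with probability $2c_1$. As $30\sqrt{0.03}>5$, with probability at least $c_1$ we have $\sgn G_i=\alpha_i$ for all $i\in T$.

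In that case $z_1$, $z'_1$ and all of $x$ agree with $\alpha$. By~\eqref{eq:blocks}, the whole string equals $\alpha$ with probability at least $c_1/2$.
\end{proof}

\begin{lemma}\label{lem:light}
For each light constraint $e$, with probability at least $0.96$ the constraints of $I^{-Y}$ and of $\cF^+$ on $e$ are the same function.
\end{lemma}
\begin{proof}
The signs of $I^{-Y}$ are the negations of the values that the literals of $I$ take under $Y$. Since $\theta\ge1/4$, all literals of $x$ are frozen to false, so their signs become $+1$. By Lemma~\ref{lem:separate} and~\eqref{eq:blocks}, the $2j$ literals of $z$ and $z'$ all take the same value, except with probability at most $1/30+4/900+c_1/2<0.04$. Their signs are then all $+1$ or all $-1$. Both choices give the same function, because $P(-z,-z',x)=P(z,z',x)$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:resistant}]
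Suppose that $\Sdp\ge1-2\eps$, which holds whenever $\Opt(I)\ge1-\eps$. By Markov's inequality, the constraints that are not good have weight at most $2\eps/\eps'=0.01$. There are two cases.

If the split and heavy constraints together have weight at least $0.1$, then one of the two classes has weight at least $0.05$. By Lemma~\ref{lem:split} or Lemma~\ref{lem:heavy}, one of $X$ and $X'$ has expected value at least $c_1/40>c_0$.

Otherwise, the constraints that are not light have weight at most $0.11$, and Lemma~\ref{lem:light} gives
\[
\E[\dist(I^{-Y},\cF^+)]\le0.11+0.04=0.15 .
\]
By Lemma~\ref{lem:switch} we have $|\Opt(I)-\Opt(\cF^+)|\le0.15$, and $-Yx^\circ$ has expected value at least $\Opt(I)-0.3$. If $\Opt(I)\ge1-\eps$, this exceeds $1/2$. This proves the claim about the algorithm.

Finally, apply Lemma~\ref{lem:onebit} with $c=1-\eps$ and $s=c_0$. The classes can be computed deterministically from the solution of the relaxation. Output (a) if $\Sdp<1-2\eps$. Otherwise output (b) in the first case and (c) in the second, which is correct since $0.15<(c-s)/2$.
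\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:gt}}

Theorem~\ref{thm:gt} is proved in~\cite{GT05} from classical PCPs, following Feige's reduction for Set Cover~\cite{Fei98}. For the reader's convenience we give a version of that reduction which starts from Theorem~\ref{thm:fmw} and is therefore short.

Fix an integer $t$ and a $4$-to-$1$ game with parameter $L$. The variables are $x_{w,i,a}$ for $w\in W$, $i\in[t]$ and $a\in[4L]$. To sample a constraint, let $v\in V$ be the endpoint of a random edge. Choose independent random edges $e_i=(w_i,v)$ for $i\in[t]$, and a uniformly random map $f\colon[L]\to[t]$. The constraint asks that exactly one of the variables
\[
\{x_{w_i,i,a}\ :\ i\in[t],\ f(\pi_{e_i}(a))=i\}
\]
be true. This set has exactly $k=4L$ elements. If a labeling $\sigma$ satisfies all edges, then making $x_{w,i,a}$ true exactly when $a=\sigma(w)$ satisfies all constraints.

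Now suppose that the game has value at most $\delta$, and fix an assignment. Let $A_{w,i}$ be the set of labels $a$ for which $x_{w,i,a}$ is true. Given $e_1,\dots,e_t$, put
\[
B_i=\pi_{e_i}(A_{w_i,i}),\qquad q_\ell=\frac{|\{i:\ell\in B_i\}|}t,\qquad \lambda=\sum_\ell q_\ell .
\]
The constraint can be satisfied only if exactly one $\ell$ lies in $B_{f(\ell)}$. Over the choice of $f$, these events are independent and have probabilities $q_\ell$. So the constraint is satisfied with probability at most $\sum_\ell q_\ell e^{-(\lambda-q_\ell)}$. If $\lambda\ge4$, this is at most $4e^{-3}<1/e$. If the sets $B_i$ are disjoint, it is at most $\lambda e^{-\lambda+1/t}\le e^{-1+1/t}$.

In the remaining case, $B_i\cap B_{i'}\ne\emptyset$ for some $i\ne i'$, and all the sets $A_{w_i,i}$ have size at most $16t$. For fixed $i\neq i'$ this has probability at most $(16t)^2\delta$. To see this, label each $w$ by a random element of $A_{w,i}$. For each $v$, choose a random edge $e'=(w',v)$, and label $v$ by the image under $\pi_{e'}$ of a random element of $A_{w',i'}$. (Empty sets give arbitrary labels.) The expected fraction of satisfied edges is at least $(16t)^{-2}$ times the probability in question.

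The value of the assignment is therefore at most $e^{-1+1/t}+256\,t^4\delta$. Choosing first $t$ large and then $\delta$ small makes this at most $1/e+\eps$.\qed

\end{document}
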